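\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}[section]
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{xample}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Sharp stable ranges for diagonal coinvariants\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

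\begin{document}
\maketitle

\begin{abstract}
Church, Ellenberg and Farb proved that the character of each multigraded piece $R^{(r)}_J(n)$ of the diagonal coinvariant algebra is given by one character polynomial for large $n$. Over a field of characteristic $p$ the best known range is $n\ge 2|J|-1$. We prove the range $n\ge |J|-1+\min\{r,\lceil |J|/(p-1)\rceil\}$, and we construct torsion classes showing that it is optimal in general. This determines the exact onset of polynomiality:
\begin{itemize}
\item in every multidegree whose entries are less than $p$;
\item in every total degree, for two sets of variables;
\item for any number of sets of variables, in all total degrees outside a logarithmically sparse set, where we determine it to within one.
\end{itemize}
We also obtain sharp bounds for the generation degree of the associated FI-modules.
\end{abstract}

\tableofcontents

\section{Introduction}

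In this paper we find the point at which the modular characters of diagonal coinvariant algebras become polynomial.

The central result of Church--Ellenberg--Farb \cite[Theorem 1.5 and Corollary 1.6]{CEF} is that many natural sequences of $S_n$-representations have characters given, for $n\gg0$, by a single polynomial in the functions $X_i$ counting $i$-cycles. Diagonal coinvariant algebras are one of their two principal applications \cite[Theorem 1.11]{CEF}. There the argument rests on a Noetherian property and produces no range. The theorem was later extended to arbitrary fields \cite{CEFN,Har}, and Bahran \cite{Ba} made it effective. We show that the true range depends on the characteristic, through carries in base $p$ addition.

\para{Diagonal coinvariant algebras}
Let $k$ be a field, and let $S_n$ act on $k[x_s^{(c)}\mid 1\le s\le n,\ 1\le c\le r]$ by permuting the lower index. Let $R^{(r)}(n)$ be the quotient by the ideal generated by the homogeneous invariants of positive degree. It is graded by $J=(j_1,\dots,j_r)\in\N^r$, and we set $|J|=\sum j_c$. Define character polynomials $F_J$ by
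\begin{equation}\label{eq:F}
\sum_J F_J\,u^J=\prod_{0\ne\alpha\in\N^r}(1-u^\alpha)\ \prod_{i\ge1}\prod_{c=1}^r(1-u_c^i)^{-X_i},
\end{equation}
and write $F_J(n)$ for the value at the identity of $S_n$. In characteristic $0$ this formula was proposed by Bergeron \cite[\S4]{Be}.

For $k$ of characteristic $p>0$, let $N_p(J)$ be the least $N$ such that the Brauer character of $R^{(r)}_J(n)$ equals $F_J$ for all $n\ge N$. Bahran's theorem gives the range $n\ge 2|J|-1$.

\para{The optimal range}
For $B\in\N^r$ let $\binom{|B|}{B}$ denote the multinomial coefficient. For $J\ne0$, let $\mu_p(J)$ be the least $m$ for which
\[
J=J_1+\dots+J_m\qquad\text{with every }\tbinom{|J_i|}{J_i}\text{ prime to }p.
\]

\begin{introtheorem}[{\bf The range in each multidegree}]\label{th:multi}
For every prime $p$ and every nonzero $J\in\N^r$,
\[
|J|-1+\mu_p(J)\ \le\ N_p(J)\ \le\ |J|-1+\min\Big\{r,\ \Big\lceil\frac{|J|}{p-1}\Big\rceil\Big\}.
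\]
More precisely, $\dim R^{(r)}_J(n)>F_J(n)$ for $n=|J|-2+\mu_p(J)$. If every entry of $J$ is less than $p$, the two bounds agree, so that $N_p(J)=|J|-1+\lceil |J|/(p-1)\rceil$.
\end{introtheorem}

Thus for fixed $r$ the slope of the range drops from $2$ to $1$, in all characteristics at once. If $r$ is allowed to vary, the optimal slope is exactly $p/(p-1)$. In particular Bahran's range cannot be improved for $p=2$ and $J=(1,\dots,1)$, while for odd $p$ it can be improved whenever $|J|\ge2$.

Let $N_p(r,D)$ be the maximum of $N_p(J)$ over $J\in\N^r$ with $|J|=D$. This is the onset of polynomiality for the whole of $R^{(r)}(n)$ in total degree $D$.

\begin{introtheorem}[{\bf The range in each total degree}]\label{th:total}
Let $r\ge2$ and $D\ge1$. Write $D+r-1=aq$, where $q$ is a power of $p$ and $p\nmid a$.
\begin{enumerate}
\item If $D\le r(p-1)$, then $N_p(r,D)=D-1+\lceil D/(p-1)\rceil$.
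\item If $D>r(p-1)$ and $a>(r-1)p$, then $N_p(r,D)=D+r-1$.
\item If $D>r(p-1)$ and $a<p$, then $N_p(r,D)=D+r-2$.
\item If $D>r(p-1)$ and $p<a<(r-1)p$, then $N_p(r,D)$ is $D+r-2$ or $D+r-1$.
\end{enumerate}
\end{introtheorem}

For fixed $r$ and $p$, only $O(\log X)$ degrees $D\le X$ fall under the last case. When $r=2$ none do, and we get a complete answer.

\begin{introcorollary}[{\bf Two sets of variables}]\label{co:two}
For $D\ge1$ we have $N_p(2,D)=D$ if the prime-to-$p$ part of $D+1$ is less than $p$, and $N_p(2,D)=D+1$ otherwise.
\end{introcorollary}

\para{Generators and torsion}
Setting variables equal to zero makes $R^{(r)}_J$ a co-FI-module. Its dual is an FI-module, which Bahran showed is generated in degrees $\le 2|J|$. We write $H_i$ for FI-homology.

\begin{introtheorem}[{\bf Generation and regularity}]\label{th:gen}
Let $k$ have characteristic $p>0$, let $J\neq0$, and set $\nu=|J|+\min\{r,\lceil |J|/(p-1)\rceil\}$. Then $V=(R^{(r)}_J)^*$ satisfies $H_i(V)_n=0$ for all $i\ge0$ and $n>\nu+i$. In particular $V$ is generated in degrees $\le\nu$. It has a minimal generator in degree $|J|+\mu_p(J)$, which equals $\nu$ if every entry of $J$ is less than $p$.
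\end{introtheorem}

\begin{introcorollary}[{\bf Integral coinvariants}]\label{co:Z}
Define $R^{(r)}_J(n)$ over $\Z$, for $J\ne0$. This abelian group is free for $n\ge|J|+r-1$. It has no $p$-torsion for $n\ge|J|-1+\lceil|J|/(p-1)\rceil$. If $\mu_p(J)\ge2$, it has $p$-torsion for $n=|J|-2+\mu_p(J)$.
\end{introcorollary}

\para{What remains open}
We do not decide case (4) of Theorem~\ref{th:total}. Nor do we find $N_p(J)$ for every individual $J$ having an entry $\ge p$. Neither bound of Theorem~\ref{th:multi} is the answer in general: see Theorem~\ref{th:total}(3) for the upper bound and Example~\ref{ex:42} for the lower bound.

\para{Method}
Polynomiality follows once the polynomial ring is free, in low degrees, over the ring of multisymmetric functions. In \S\ref{s:wedge} we prove this for $n\ge|J|+r-1$ by degenerating affine space to a wedge of lines. In \S\ref{s:descent} we lower $n$ one step at a time, by translating a cluster of $t$ points. This step succeeds when $t$ is not too divisible by $p$. In \S\ref{s:sharp} we construct the syzygies that appear when it fails.

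\para{Relation with other work}
\begin{itemize}
\item The closest earlier result is Bahran's \cite[Theorem F]{Ba}, quoted above. It is the best range we know of in positive characteristic.
\item In characteristic $0$, Wang \cite{Wa} obtained the sharp range $n\ge|J|$ for dimensions when $r=2$. Ercan \cite{Er} proved Bergeron's formula for all $r$ when $|J|\ge3$ and $n\ge\max\{|J|,2|J|-6\}$, by proving exactness of the Koszul complex on the power sums. Bases over $\Q$ in bounded degree are studied in \cite{Bases}. Our argument also gives the range $n\ge|J|$ over $\Q$, which we need for the lower bounds. The contribution claimed here is the case of positive characteristic.
\item Several ideas are adapted from elsewhere. Lemma~\ref{le:cube} is a form of Mumford's regularity lemma; compare \cite{NSS} for FI-modules. Lemma~\ref{le:wedge} imitates the subadditivity of regularity for tensor products of vector bundles. Sorting multisymmetric functions by primitive monomials goes back at least to Vaccarino \cite{Va}. Example~\ref{ex:42} uses the averaging trick of Fogarty and Benson for the Noether bound \cite{Fo}.
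\end{itemize}

\section{Regularity of tensor powers}

From now on $k$ is a field of characteristic $p\ge0$. When $p=0$, the only ``power of $p$'' is $1$.

\subsection{Symmetric tensors}

Let $A=k\oplus A_+$ be a connected commutative $\N^m$-graded algebra with finite-dimensional graded pieces. For finite sets $T\subset S$, the augmentation gives a \emph{restriction} map $A^{\otimes S}\to A^{\otimes T}$. Let $\Lambda(A)$ be the inverse limit, in graded algebras, of the rings $(A^{\otimes n})^{S_n}$.

Fix a homogeneous basis of $A_+$. Then $\Lambda(A)$ has a basis of orbit sums $m_\pi$, indexed by finite multisets $\pi$ of basis elements. Those with at most $n$ parts map to a basis of $(A^{\otimes n})^{S_n}$, and the others map to zero. Restriction maps are $\Lambda(A)$-linear, so
\[
\cT_j(S):=\Tor_j^{\Lambda(A)}(k,A^{\otimes S})
\]
is a graded co-FI-module. We write $\cT_j(n)$ when $S=[n]=\{1,\dots,n\}$. A subscript $J$ denotes a multidegree, and an integer subscript $D$ denotes a total degree.

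The least degree of a generator rises at each step of a minimal free resolution. Hence, for $d\ge0$:
\begin{equation}\label{eq:shift}
\cT_1(n)=0\text{ in total degrees}\le d\quad\Longrightarrow\quad \cT_j(n)=0\text{ in total degrees}\le d+j-1\quad(j\ge1).
\end{equation}
The hypothesis always holds for $d=0$.

\begin{definition}[{\bf Regularity}]
We say $A$ is \emph{$\nu$-regular in degree $J$} if $\nu\ge|J|$ and $\cT_j(n)_J=0$ whenever $j\ge1$ and $n\ge\nu-j$. It is \emph{strongly $\nu$-regular} in degree $J$ if, in addition, $\cT_j(n)_J=0$ whenever $j\ge2$ and $n\ge\nu-1-j$.
\end{definition}

Both conditions persist when $\nu$ is increased.

Unless another algebra is named, $A=k[x^{(1)},\dots,x^{(r)}]$. In this case we write $\Lambda=\Lambda(A)$, $P_S=A^{\otimes S}$ and $R_S=\cT_0(S)$, so that $R_n=R^{(r)}(n)$. We think of $x_s=(x_s^{(1)},\dots,x_s^{(r)})$ as a point of affine space. We say that \emph{degree $D$ is $\nu$-regular} if $A$ is $\nu$-regular in every degree $J$ with $|J|=D$. Using the basis of monomials, the orbit sums have the generating function
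\begin{equation}\label{eq:orbit}
\sum_\pi m_\pi\prod_{\alpha\in\pi}\eta_\alpha=\prod_s\Big(1+\sum_{\alpha\neq0}\eta_\alpha x_s^\alpha\Big).
\end{equation}

\subsection{Two consequences of regularity}

\begin{lemma}[{\bf Euler characteristic}]\label{le:euler}
For every $n$ and $J$, the alternating sum of the (Brauer) characters of the $S_n$-representations $\cT_j(n)_J$ is $F_J$. In particular, if $A$ is $\nu$-regular in degree $J$, then $(R_n)_J$ has character $F_J$ for all $n\ge\nu-1$.
\end{lemma}

\begin{proof}
Let $L_\bullet$ be the minimal free resolution of $k$ over $\Lambda$, and compute $\cT_\bullet(n)$ from $L_\bullet\otimes_\Lambda P_n$. The Hilbert series of $\Lambda$ is $\prod_{\alpha\ne0}(1-u^\alpha)^{-1}$. So the alternating sum of the Hilbert series of the spaces $L_j\otimes_\Lambda k$ is the first product in \eqref{eq:F}. The group $S_n$ acts trivially on these spaces. It permutes the monomials of $P_n$, and counting fixed monomials gives the second product.
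\end{proof}

For a co-FI-module $W$ and a finite set $S$, let $C(W)_S$ be the cochain complex with
\[
C^h(W)_S=\bigoplus_{T\subset S,\ |S\setminus T|=h}W_T,
\]
whose differential is the signed sum of the restriction maps. The dual complex computes the FI-homology groups $H_h(W^*)_S$ \cite[\S5]{CE}.

\begin{lemma}[{\bf Regularity bounds FI-homology}]\label{le:cube}
Let $A$ be any algebra as above which is $\nu$-regular in degree $J$, and let $W=\cT_0(-)_J$. Then $H^h(C(W)_S)=0$ whenever $|S|>\nu+h$. In particular, for $n\ge t\ge\nu$ the restriction map $W_n\to\bigoplus_{|T|=t}W_T$ is injective.
\end{lemma}

\begin{proof}
Let $n=|S|>\nu+h$. The complex $C(A^{\otimes\bullet})_S$ is $(A\to k)^{\otimes S}$. Its only cohomology is $A_+^{\otimes S}$, which lies in total degrees $\ge n>|J|$. So if $L_\bullet$ is the minimal free resolution of $k$ over $\Lambda(A)$, the double complex $L_\bullet\otimes_{\Lambda(A)}C(A^{\otimes\bullet})_S$ is acyclic in degree $J$.

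Taking homology in the direction of $L_\bullet$ first gives a spectral sequence converging to zero, with
\[
E_1^{i,j}=C^i(\cT_j(-)_J)_S,\qquad d_\rho\colon E_\rho^{i,j}\to E_\rho^{i+\rho,\,j+\rho-1}.
\]
The term $E_2^{h,0}=H^h(C(W)_S)$ receives no further differentials. For $\rho\ge2$, the target of $d_\rho$ on this term is a subquotient of a sum of copies of $\cT_{\rho-1}(n-h-\rho)_J$. That group is zero because $n-h-\rho\ge\nu-(\rho-1)$. Hence $E_2^{h,0}=0$. The last claim follows by iterating the case $h=0$.
\end{proof}

\section{Degeneration to a wedge of lines}\label{s:wedge}

\subsection{Attaching a line}

Set $\delta_1=0$ and $\delta_l=1$ for $l\ge2$.

First consider the algebra $k[z]$. Here $\Lambda(k[z])=k[e_1,e_2,\dots]$. The ring $k[z_1,\dots,z_n]$ is free over $k[e_1,\dots,e_n]$, and $e_i$ acts by zero for $i>n$. So $\cT_l(n)$ is the tensor product of the classical coinvariant algebra with the $l$-th exterior power of the span of $e_{n+1},e_{n+2},\dots$. Its lowest degree is $(n+1)+\dots+(n+l)$. For $l\ge1$ we conclude that
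\begin{equation}\label{eq:line}
\cT_l(n)_b\neq0\quad\Longrightarrow\quad n\le b-l-\delta_l\qquad\text{for the algebra }k[z].
\end{equation}

The \emph{wedge} $A_1\vee A_2$ is $k\oplus(A_1)_+\oplus(A_2)_+$, with $(A_1)_+\cdot(A_2)_+=0$. We grade it by the product of the two grading monoids. Multiplying orbit sums shows that $\Lambda(A_1\vee A_2)=\Lambda(A_1)\otimes\Lambda(A_2)$.

\begin{lemma}[{\bf Attaching a line}]\label{le:wedge}
Suppose that $A_1$ is $\nu_1$-regular in degree $J_1$, and let $b\ge1$. Then $A_1\vee k[z]$ is strongly $(\nu_1+b+1)$-regular in degree $(J_1,b)$.
\end{lemma}

\begin{proof}
Put $A=A_1\vee k[z]$ and $\nu=\nu_1+b+1$. Let $i\ge1$, and let $S$ have $n\ge\nu-i-\delta_i$ elements. We must show that $\cT_i(S)$ vanishes in degree $(J_1,b)$.

The exact sequence $0\to A\to A_1\oplus k[z]\to k\to0$ shows that $A^{\otimes S}$ is resolved by the cochain complex $\cC=(A_1\oplus k[z]\to k)^{\otimes S}$. Its terms are
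\[
A_1^{\otimes T}\otimes k[z]^{\otimes U}\qquad\text{in degree }h=|S\setminus(T\cup U)|,
\]
for disjoint $T,U\subset S$. The ring $\Lambda(A_1)$ acts on the first factor and $\Lambda(k[z])$ on the second.

Let $L'_\bullet$ and $L''_\bullet$ be the minimal free resolutions of $k$ over these two rings. Then $\cT_\bullet(S)$ is the homology of $(L'_\bullet\otimes L''_\bullet)\otimes_{\Lambda(A)}\cC$. We take homology in the direction of $L'_\bullet$ first. Let $V^j$ be the co-FI-module $\cT_j(-)_{J_1}$ of the algebra $A_1$, and set
\[
\cC_j=\bigoplus_{T,U}V^j_T\otimes k[z]^{\otimes U},\qquad
\cD_j=\big(L''_\bullet\otimes_{\Lambda(k[z])}\cC_j\big)_b .
\]
The terms of $\cD_j$ coming from $L''_l$ and from degree $h$ of $\cC_j$ have homological degree $l-h$. It suffices to show that $H_{i-j}(\cD_j)=0$ for every $j\ge0$.

\emph{Case $j<i$.} Filter $\cD_j$ by $|U|$. The homology of the associated graded complex in degree $i-j$ is a sum of terms
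\[
H^h\big(C(V^j)_{S\setminus U}\big)\otimes\cT_l(U)_b,\qquad l=i-j+h\ge1,
\]
where the second factor refers to $k[z]$. Suppose that such a term is nonzero. By \eqref{eq:line}, $|U|\le b-l-\delta_l$.

If $j=0$, then Lemma~\ref{le:cube} gives $n-|U|\le\nu_1+h$. Since $l\ge i$, adding the two inequalities gives $n\le\nu-1-i-\delta_i$.

If $j\ge1$, then $V^j_T\ne0$ for a set $T$ of size $n-|U|-h$. So $n-|U|-h\le\nu_1-j-1$, and adding gives $n\le\nu-2-i$.

Both conclusions contradict the choice of $n$.

\emph{Case $j\ge i$.} We show that $\cC_j$ is acyclic in $z$-degrees $\le b$, which implies that $\cD_j$ is acyclic. As a complex of vector spaces, $\cC_j$ is a direct sum indexed by the monomials in the variables $z_s$. Fix a monomial of degree $\le b$, and let $S'$ be the set of $s\in S$ such that $z_s$ does not occur in it.

Filter the corresponding summand by $|T|$. The graded pieces are the complexes $V^j_T\otimes(k\xrightarrow{\ \cong\ }k)^{\otimes(S'\setminus T)}$ for $T\subset S'$. These are acyclic for $T\ne S'$. Finally $V^j_{S'}=0$, because $j\geq1$ and $|S'|\ge n-b\ge\nu_1-i\ge\nu_1-j$.
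\end{proof}

\subsection{A bound independent of the characteristic}

\begin{prop}\label{pr:r}
Every degree $D$ is strongly $(D+r)$-regular.
\end{prop}

\begin{proof}
We may assume $D\ge1$. Give the monomial $x^\alpha\in A$ the weight $\|\alpha\|$, its Euclidean norm. Give a monomial of $P_n$ the sum of the weights of its tensor factors. For nonzero $\alpha,\beta\in\N^r$ we have $\|\alpha+\beta\|\le\|\alpha\|+\|\beta\|$, with equality exactly when $\alpha$ and $\beta$ are proportional. So the weights define increasing multiplicative filtrations, finite in each degree, and
\[
\gr A=\bigvee_{\alpha\text{ primitive}}k[z_\alpha],\qquad z_\alpha=[x^\alpha].
\]
All monomials in an orbit sum have the same weight. Hence $\gr P_n=(\gr A)^{\otimes n}$ and $\gr\Lambda=\Lambda(\gr A)$, compatibly with the module structures. Filtering the bar complex shows that $\cT_j(n)_J$ vanishes for $A$ whenever it vanishes for $\gr A$.

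For $\gr A$, the degree $J$ part splits into finer degrees $(b_\alpha)$ with $\sum b_\alpha\alpha=J$. In such a degree only the lines with $b_\alpha>0$ play a role. The algebra $k$ is $0$-regular, so repeated use of Lemma~\ref{le:wedge} shows that $\gr A$ is strongly $\nu$-regular in degree $(b_\alpha)$, where
\[
\nu=\sum_{b_\alpha>0}(b_\alpha+1).
\]
If $|\alpha|\ge2$ and $b_\alpha>0$, then $b_\alpha+1\le b_\alpha|\alpha|$. There are only $r$ vectors with $|\alpha|=1$. Therefore $\nu\le|J|+r$.
\end{proof}

\section{Removing a point}\label{s:descent}

\subsection{The obstruction}

Write $z=x_{n+1}$, and let $\mm\subset R_{n+1}$ be the ideal generated by the coordinates of $z$. Since $R_{n+1}/\mm=R_n$, there is a surjection
\[
R_n[z]=R_n[z^{(1)},\dots,z^{(r)}]\longrightarrow\gr_\mm R_{n+1}.
\]
Let $\cI$ be its kernel. It is homogeneous for the total degree and for the $z$-degree, and it is zero in $z$-degree $0$.

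\begin{lemma}[{\bf Descent}]\label{le:descent}
Suppose that $\cT_1(n)$ vanishes in total degrees $<D$ and that $\cT_1(n+1)$ vanishes in total degrees $\le D$. Then $\cI$ vanishes in total degrees $<D$, and $\dim\cI_D=\dim\cT_1(n)_D$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, the only higher Tor group for $n$ or $n+1$ that can be nonzero in total degrees $\le D$ is $\cT_1(n)_D$. By \eqref{eq:F},
\[
\sum_J F_J(n+1)u^J=\prod_c(1-u_c)^{-1}\sum_J F_J(n)u^J .
\]
So Lemma~\ref{le:euler} shows that $R_n[z]$ and $R_{n+1}$ have the same dimension in each total degree $<D$, and that in degree $D$ the former is larger by $\dim\cT_1(n)_D$.
\end{proof}

\subsection{Translating a cluster}

We will use the following observation twice. Let $\gamma\in\Lambda$, and let $y$ be a point with indeterminate coordinates. Substitute $x_s+y$ for $x_s$ at each $s\in T$. The result is still symmetric in the points $x_s$ with $s\in T$, so its coefficients, as a polynomial in $y$ and the remaining points, are invariants in $P_T$. Therefore
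\begin{equation}\label{eq:translate}
\gamma\big((x_s+y)_{s\in T},\ (x_s)_{s\notin T}\big)=\gamma\big(\underbrace{y,\dots,y}_{|T|},\ (x_s)_{s\notin T}\big)
\quad\text{in }R_T[y,\,x_s\mid s\notin T].
\end{equation}

\begin{lemma}[{\bf Cluster test}]\label{le:test}
Let $f\in\cI$ have total degree $D$ and $z$-degree $b\ge1$. Suppose there is an integer $t\ge1$ such that:
\begin{enumerate}
\item $t+b-1\le n$;
\item degree $D-b$ is $t$-regular; and
\item the largest power $q$ of $p$ dividing $t$ satisfies $q\le b$.
\end{enumerate}
Then $f=0$.
\end{lemma}

\begin{proof}
Write $f=\sum_{|B|=b}z^Bh_B$ with $h_B\in(R_n)_{D-b}$. By Lemma~\ref{le:cube}, it suffices to show that each $h_B$ restricts to zero on each $T\subset[n]$ of size $t$. Fix such a set $T$, and choose $U\subset[n]\setminus T$ of size $b-1$.

Take scalar variables $\zeta$, $w$ and $y_s$ for $s\in U$. Let $Y$ be the graded quotient of $k[\zeta,w,y_s]$ defined by the coefficients of the identity
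\[
(1-\zeta \tau)\,(1-w\tau)^t\prod_{s\in U}(1-y_s\tau)=1
\]
in the variable $\tau$.

We claim that $\zeta^b\ne0$ in $Y$. Let $c_i\in k[\zeta,w]$ be the coefficient of $\tau^i$ in $(1-\zeta\tau)^{-1}(1-w\tau)^{-t}$. The relations say that $\prod_{s\in U}(1-y_s\tau)=\sum c_i\tau^i$. So $Y$ is the splitting algebra of a monic polynomial of degree $b-1$ over $Y_0=k[\zeta,w]/(c_i\mid i\ge b)$, and it is free of rank $(b-1)!$ over $Y_0$. The only relation of $Y_0$ in degree $b$ is $c_b$. We have $(1-w\tau)^{-t}=(1-w^q\tau^q)^{-t/q}$ and $q\le b$. Hence $c_b$ contains the monomial $\zeta^{b-q}w^q$ with coefficient $t/q$, which is nonzero in $k$. So $\zeta^b$ is not a multiple of $c_b$, proving the claim.

Let $v$ be a point with indeterminate coordinates. Define a ring map $P_{n+1}\to R_T\otimes k[v]\otimes Y$ by
\[
x_s\mapsto x_s+wv\quad(s\in T),\qquad x_s\mapsto y_sv\quad(s\in U),\qquad z\mapsto\zeta v,
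\]
sending all other points to $0$. By \eqref{eq:translate}, an element $\gamma\in\Lambda_+$ goes to its value at the points $\zeta v$, $y_sv$, and $t$ copies of $wv$. As a polynomial in $v$, this value has coefficients that are symmetric polynomials without constant term in $\zeta$, the $y_s$, and $t$ copies of $w$. These vanish in $Y$. So the map descends to $R_{n+1}$.

Lift each $h_B$ to $P_n$. Since $f\in\cI$, the resulting element $\sum z^Bh_B$ of $R_{n+1}$ lies in $\mm^{b+1}$. Its image therefore has no component of $Y$-degree $b$. But that component is $\sum_B h_B|_T\otimes v^B\otimes\zeta^b$. Hence every $h_B|_T$ is zero.
\end{proof}

\subsection{Two bounds depending on the characteristic}

For $D\geq1$, let $\phi(D)$ be the $D$-th positive integer that is nonzero in $k$, and set $\phi(0)=0$. Thus $\phi(D)=D$ if $p=0$, while $\phi(D)=D-1+\lceil D/(p-1)\rceil$ if $p>0$ and $D\ge1$.

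\begin{prop}\label{pr:phi}
Every degree $D$ is $(\phi(D)+1)$-regular.
\end{prop}

\begin{proof}
We induct on $D$, the case $D=0$ being trivial.

First we show that $\cT_1(n)_D=0$ for $n\ge\phi(D)$. This holds for large $n$ by Proposition~\ref{pr:r}, so we use descending induction on $n$. The two inductive hypotheses allow us to apply Lemma~\ref{le:descent}, and it remains to show that $\cI_D=0$.

Let $f\in\cI_D$ have $z$-degree $b$, where $1\le b\le D$, and set $t=\phi(D-b+1)$. Since $\phi$ is strictly increasing, we have $t+b-1\le\phi(D)\le n$ and $t\ge\phi(D-b)+1$. So degree $D-b$ is $t$-regular by induction. As $t$ is nonzero in $k$, Lemma~\ref{le:test} applies with $q=1$ and gives $f=0$.

Now let $j\ge2$ and $n\ge\phi(D)+1-j$. If $j\le D$, then $n\ge\phi(D+1-j)$, so $\cT_1(n)$ vanishes in total degrees $\le D+1-j$. By \eqref{eq:shift}, $\cT_j(n)_D=0$. If $j>D$, apply \eqref{eq:shift} with $d=0$.
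\end{proof}

When $n+1$ is divisible by a high power of $p$, the ring $R_{n+1}$ has an infinitesimal translation symmetry. This improves Proposition~\ref{pr:r} by one.

\begin{prop}\label{pr:hidden}
Let $p>0$ and $r\ge2$. Suppose that $D\ge0$ and $D+r-1=aq$, where $q$ is a power of $p$ and $1\le a<p$. Then degree $D$ is $(D+r-1)$-regular.
\end{prop}

\begin{proof}
Fix $q$ and induct on $a$. Set $n=aq-1=D+r-2$. By the strong regularity in Proposition~\ref{pr:r}, we need only show that $\cT_1(n)_D=0$. The same proposition verifies the hypotheses of Lemma~\ref{le:descent}. So $\cI$ vanishes in total degrees $<D$, and we must show that $\cI_D=0$.

Let $\mathfrak a\subset k[y]$ be the ideal generated by the $q$-th powers of the coordinates of $y$. Since $q$ divides $n+1$, formula \eqref{eq:orbit} shows that the value of any $\gamma\in\Lambda_+$ at $n+1$ copies of $y$ lies in $\mathfrak a$. By \eqref{eq:translate}, translating all $n+1$ points by $y$ therefore defines a ring map
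\[
R_{n+1}\longrightarrow R_{n+1}\otimes k[y]/\mathfrak a .
\]
For $\alpha\in\N^r$ with all entries less than $q$, the coefficient of $y^\alpha$ is an operator on $R_{n+1}$. It maps $\mm^b$ into $\mm^{b-|\alpha|}$. The induced operator on $\gr_\mm R_{n+1}$ comes from the $R_n$-linear Hasse derivative $z^B\mapsto\prod_c\binom{B_c}{\alpha_c}\,z^{B-\alpha}$ on $R_n[z]$. So these derivatives preserve $\cI$.

Let $f\in\cI_D$ have $z$-degree $b\ge1$. The derivatives with $\alpha\ne0$ lower the total degree, so they kill $f$. By Lucas's theorem, $f$ involves only monomials $z^B$ with all entries of $B$ divisible by $q$. In particular we may assume that $q$ divides $b$.

Set $t=n+1-b=(D-b)+r-1$. Then $t=a'q$ with $1\le a'<a$, so degree $D-b$ is $t$-regular by induction. The largest power of $p$ dividing $t$ is $q\le b$. Lemma~\ref{le:test} gives $f=0$.
\end{proof}

\section{Sharpness}\label{s:sharp}

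\subsection{A family of syzygies}

In this subsection $P_n$, $\Lambda$ and $R_n$ are defined over $\Z$. Orbit sums form a basis of the invariants over every ring, so the coinvariant algebra over $k$ is $R_n\otimes k$.

Set $\ell_s=\sum_c\eps_cx_s^{(c)}$, where the $\eps_c$ are indeterminates. Define $e_B\in\Lambda$, and $g_B^S\in P_n$ for $S\subset[n]$, by
\[
\prod_s(1+\ell_s)=\sum_Be_B\,\eps^B,\qquad\prod_{s\in S}(1+\ell_s)^{-1}=\sum_Bg^S_B\,\eps^B .
\]
Explicitly,
\begin{equation}\label{eq:g}
g^S_B=(-1)^{|B|}\sum_{B=\sum_{s\in S}B_s}\ \prod_{s\in S}\binom{|B_s|}{B_s}x_s^{B_s}.
\end{equation}
In particular, $g^S_J$ is divisible by $p$ whenever $|S|<\mu_p(J)$.

\begin{lemma}\label{le:detect}
Let $B=J_1+\dots+J_m$ with $m\ge0$. Let $n\ge|B|+m$, and let $S\subset[n]$ have $m$ elements. There is an additive map $\theta\colon R_n\to\Z$, zero outside degree $B$, with $\theta(g_B^S)=\pm\prod_{i=1}^m\binom{|J_i|}{J_i}$.
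\end{lemma}

\begin{proof}
Write $S=\{s_1,\dots,s_m\}$. Choose disjoint sets $T_i\subset[n]$ with $s_i\in T_i$ and $|T_i|=|J_i|+1$. Let $Z_i$ be the classical coinvariant algebra in scalar variables $z_s$ for $s\in T_i$, and let $v_1,\dots,v_m$ be points with indeterminate coordinates. Send $x_s$ to $z_sv_i$ for $s\in T_i$, and send the other points to $0$. This defines a ring map
\[
R_n\to\Z[v_1,\dots,v_m]\otimes Z_1\otimes\dots\otimes Z_m .
\]
The monomial $z_{s_i}^{|J_i|}$ belongs to an Artin basis of the free abelian group $Z_i$. Using these bases, let $\theta$ take the coefficient of $\prod_i v_i^{J_i}z_{s_i}^{|J_i|}$. Exactly one term of \eqref{eq:g} contributes to it.
\end{proof}

\begin{prop}[{\bf Failure of polynomiality}]\label{pr:lower}
Let $k$ have characteristic $p>0$, let $J\ne0$, and let $n=|J|-2+\mu_p(J)$. Then $\dim(R_n\otimes k)_J>F_J(n)$. If $\mu_p(J)\ge2$, then $(R_n)_J$ has $p$-torsion.
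\end{prop}

\begin{proof}
Put $m=\mu_p(J)-1$. Choose a decomposition $J=J_0+\dots+J_m$ into nonzero vectors whose multinomial coefficients are prime to $p$. Choose $S\subset[n]$ of size $m$. The product of the two generating functions above is $\prod_{s\in[n]\setminus S}(1+\ell_s)$, which has degree $n-m=|J|-1$ in $\eps$. Its coefficient of $\eps^J$ is therefore zero. So the element
\[
\xi=\sum_{0\ne B\le J}e_B\otimes g^S_{J-B}\ \in\ \Lambda_+\otimes_\Lambda P_n
\]
maps to $-g_J^S$ under multiplication $\Lambda_+\otimes_\Lambda P_n\to P_n$. The kernel of this multiplication map is $\Tor_1^\Lambda(\Z,P_n)$.

We now construct a functional that detects $\xi$. Setting the $r$ sets of variables equal maps $\Lambda$ to the ring $\Z[e_1,e_2,\dots]$ of symmetric functions, and it sends $e_B$ to $\binom{|B|}{B}e_{|B|}$. On the degree $J_0$ part of $\Lambda$, let $\theta_0$ be this map followed by the coefficient of $e_{|J_0|}$. Let $\theta_0$ be zero in all other degrees. Then $\theta_0$ vanishes on $\Lambda_+^2$.

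Since $n\ge|J-J_0|+m$, Lemma~\ref{le:detect} gives a functional $\theta$ for $J-J_0=J_1+\dots+J_m$. The product $\Theta=\theta_0\otimes\theta$ is well defined on $\Lambda_+\otimes_\Lambda P_n$, and
\[
\Theta(\xi)=\pm\prod_{i=0}^m\binom{|J_i|}{J_i}\not\equiv0\pmod p .
\]

Suppose first that $m=0$, so that $n=|J|-1$. Then $g^S_J=0$, and $\xi$ gives a nonzero element of $\cT_1(n)_J$ over $\Q$. By Proposition~\ref{pr:phi}, $\cT_j(n)_J=0$ over $\Q$ for $j\ge2$. Lemma~\ref{le:euler} now gives
\[
\dim(R_n\otimes k)_J\ge\dim(R_n\otimes\Q)_J>F_J(n).
\]

Now suppose that $m\ge1$, so that $n\ge|J|$. By Proposition~\ref{pr:phi} and Lemma~\ref{le:euler} over $\Q$, the group $\Tor_1^\Lambda(\Z,P_n)_J$ is torsion and $(R_n)_J$ has rank $F_J(n)$. Since $|S|<\mu_p(J)$, we can write $g^S_J=pw$ with $w\in P_n$. As $pw\in\Lambda_+P_n$, the class of $w$ in $R_n$ is killed by $p$.

If this class were zero, then $w$ would be the image of some $\eta\in(\Lambda_+\otimes_\Lambda P_n)_J$. The element $\xi+p\eta$ would lie in the torsion group $\Tor_1^\Lambda(\Z,P_n)_J$. Hence $\Theta(\xi)+p\,\Theta(\eta)=0$, a contradiction. So $w$ has order $p$ in $(R_n)_J$, and $\dim(R_n\otimes k)_J>F_J(n)$.
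\end{proof}

\subsection{Proofs of the main theorems}

We need one estimate for $\mu_p$. For every power $q>1$ of $p$,
\begin{equation}\label{eq:mu}
(q-1)\,\mu_p(J)\ \ge\ \sum_{c=1}^r\,(j_c\bmod q).
\end{equation}
Indeed, by Kummer's theorem, $\binom{|B|}{B}$ is prime to $p$ exactly when the entries of $B$ add without carries in base $p$. In that case their residues modulo $q$ sum to at most $q-1$. Since $(x+y)\bmod q\le(x\bmod q)+(y\bmod q)$, summing over the parts of a decomposition of $J$ gives \eqref{eq:mu}.

\begin{proof}[Proof of Theorem~\ref{th:multi}]
The upper bound follows from Propositions~\ref{pr:r} and~\ref{pr:phi} together with Lemma~\ref{le:euler}. The lower bound is Proposition~\ref{pr:lower}. If all entries of $J$ are less than $p$, then \eqref{eq:mu} with $q=p$ gives $\mu_p(J)\ge\lceil|J|/(p-1)\rceil$, so the bounds agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:total}]
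If $D\le r(p-1)$, some $J\in\N^r$ with $|J|=D$ has all entries less than $p$. So (1) follows from Theorem~\ref{th:multi}. Assume from now on that $D>r(p-1)$. Theorem~\ref{th:multi} gives $N_p(r,D)\le D+r-1$.

Suppose that $a>(r-1)p$, and set $q'=pq$. Then $D+r-1=a'q'+i$ with $a'\ge r-1$ and $0<i<q'$. The vector
\[
J=\big((a'-r+2)q'-1,\ \underbrace{q'-1,\dots,q'-1}_{r-2},\ i\big)
\]
has $|J|=D$. The residues of its entries modulo $q'$ sum to $(r-1)(q'-1)+i$. So $\mu_p(J)\ge r$ by \eqref{eq:mu}, which proves (2).

Suppose instead that $a<(r-1)p$. Since $aq=D+r-1\ge rp$, we have $q>1$, and so $D\equiv1-r\pmod p$. Consider the vector $J=(j_1,p-1,\dots,p-1,0)$ with $j_1=D-(r-2)(p-1)$. It has $|J|=D$ and $j_1\equiv-1\pmod p$. So $\mu_p(J)\ge r-1$ by \eqref{eq:mu}, and $N_p(r,D)\ge D+r-2$. This proves (4). If $a<p$, then Proposition~\ref{pr:hidden} and Lemma~\ref{le:euler} give the matching upper bound, proving (3).
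\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:two}]
For $D>2(p-1)$ this is Theorem~\ref{th:total}(2) and (3). If $D\le p-1$, then (1) gives $N_p(2,D)=D$, and the prime-to-$p$ part of $D+1$ is less than $p$. If $p\le D\le2p-2$, then (1) gives $N_p(2,D)=D+1$, and $D+1$ is prime to $p$ and greater than $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
The vanishing statement follows from Propositions~\ref{pr:r} and~\ref{pr:phi} together with Lemma~\ref{le:cube}.

For the minimal generator, let $n=|J|+\mu_p(J)$, and choose $S\subset[n]$ of size $\mu_p(J)$. By Lemma~\ref{le:detect}, $g^S_J$ is nonzero in the coinvariant algebra over $k$. We claim that it is killed by setting any one point $x_s$ equal to $0$.

For $s\in S$, the restriction is $g_J^{S\setminus\{s\}}$, which is divisible by $p$. For $s\notin S$, use the identity $\prod_{i\in S}(1+\ell_i)^{-1}=\prod_{i\notin S}(1+\ell_i)$ in the coinvariant algebra. The complement of $S$ has exactly $|J|$ elements, so $g_J^S$ equals the coefficient of $\eps^J$ in $\prod_{i\notin S}\ell_i$. This vanishes when $x_s=0$.

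Dualizing, we get $H_0(V)_n\ne0$. The final assertion follows from \eqref{eq:mu}, as in the proof of Theorem~\ref{th:multi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:Z}]
For $n\ge|J|$, the integral group has rank $F_J(n)$, by Proposition~\ref{pr:phi} and Lemma~\ref{le:euler} over $\Q$. So it has $p$-torsion exactly when its reduction modulo $p$ has dimension greater than $F_J(n)$. Now apply Theorem~\ref{th:multi} and Proposition~\ref{pr:lower}.
\end{proof}

We finish by showing that the lower bound in Theorem~\ref{th:multi} can be strict.

\begin{xample}[{\bf Bidegree $(4,2)$ in characteristic $2$}]\label{ex:42}
Since $\binom62=15$, we have $\mu_2(4,2)=1$. Nevertheless $N_2(4,2)=7$.

Take $n=6$, work over $\Z$, and write the points as $(x_s,y_s)$. The polynomial
\[
G(x,y)=(x-x_1)(x-x_2)(x-x_3)(y-y_4)(x-x_5)(y-y_6)
\]
vanishes at all six points. In $R_6$ the power sums of positive degree vanish, so
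\[
0=\sum_sG(x_s,y_s)=6\,G(0,0).
\]
Thus $w=x_1x_2x_3y_4x_5y_6$ is a torsion element.

Now reduce modulo $2$, and send the points $2i-1$ and $2i$ to a common point $(a_i,b_i)$, for $i=1,2,3$. By \eqref{eq:orbit}, the invariants of positive degree go to $S_3$-invariants of positive degree in the subring $\mathbb F_2[a_i^2,b_i^2]$. The ring $\mathbb F_2[a_i,b_i]$ is free over this subring on the squarefree monomials. The element $w$ goes to $a_1^2\cdot a_2b_2a_3b_3$, and $a_1^2$ is not in the ideal of the subring generated by those invariants. So $w$ is nonzero modulo $2$.

Hence $(R_6)_{(4,2)}$ has $2$-torsion, and $N_2(4,2)>6$. Theorem~\ref{th:multi} gives $N_2(4,2)\le7$.
\end{xample}

\end{document}
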